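\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\ha{\mathcal{A}}
\def\hl{\mathcal{L}}

\begin{document}
\title{\bf\Large The maximum diversity of $t$-intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of $k$-subsets of an $n$-set is $t$-intersecting if any two of its members share at least $t$ elements. Its diversity is the number of members avoiding a vertex of maximum degree. For $t\geq 2$ the largest possible diversity was known for $n\geq 2(t+3)^2k^2$, and the linear range was left open by Frankl and Kupavskii. We show that for $t\geq 60$ the maximum is $\binom{n-t-2}{k-t-1}$ as soon as $n>(t+2)(k-t)$, which is the exact threshold (Theorem 1.4). For every $t$ and $n\geq k+10^{10}(k-t)$ we determine the maximum together with all extremal families (Theorem 1.5). In this range it equals the largest size of a $(t+1)$-intersecting family of $k$-subsets of an $(n-1)$-set. Both proofs rely on shifting ad extremis.
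\end{abstract}

\section{Introduction}

Throughout the paper $n>k>t$ are positive integers and $[n]=\{1,\ldots,n\}$. A {\it $k$-graph} is a family $\hf\subset\binom{[n]}{k}$, and its members are called edges. It is {\it $t$-intersecting} if any two edges have at least $t$ vertices in common. Our starting point is the following classical result.

\begin{thm}[Exact Erd\H{o}s-Ko-Rado Theorem \cite{EKR,F78,W}]\label{ekr}
For $n\geq (t+1)(k-t+1)$ a $t$-intersecting $k$-graph has at most $\binom{n-t}{k-t}$ edges.
\end{thm}

For smaller $n$ one needs the {\it Frankl families}. Given $K\subset[n]$ with $|K|=t+2i$, $0\leq i\leq k-t$, set
\[
\ha(K)=\left\{F\in\binom{[n]}{k}\colon |F\cap K|\geq t+i\right\},\qquad \ha_i=\ha_i(n,k,t)=\ha([t+2i]).
\]
Ahlswede and Khachatrian \cite{AK} proved that for all $n>2k-t$ the maximum size of a $t$-intersecting $k$-graph is $M(n,k,t):=\max_i|\ha_i(n,k,t)|$.

We call $F\cap X$ the {\it trace} of $F$ on $X$, and for $P\subset X$ we write
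\[
\hf(P,X)=\{F\setminus X\colon F\in\hf,\ F\cap X=P\}.
\]
As usual, $\hf(x)=\hf(\{x\},\{x\})$ and $\hf(\bar x)=\hf(\emptyset,\{x\})$. The {\it diversity} of $\hf$ is
\[
\gamma(\hf)=\min_{x\in[n]}|\hf(\bar x)|.
\]

Katona asked how large the diversity of an intersecting $k$-graph can be. Lemons and Palmer \cite{LP} showed that the answer is $\binom{n-3}{k-2}$ for $n>6k^3$. The range was extended in \cite{F17,Ku,F20,FW23}, and most recently to $n\geq\max\{4k,6000\}$ by Zhang \cite{Z}. Frankl had conjectured that $n>3k$ is enough, but Huang \cite{H} found counterexamples with $n/k$ approaching $2+\sqrt3$.

For $t\geq2$ the best result that we know of needs $n$ quadratic in both $k$ and $t$.

\begin{thm}[Frankl \cite{F17}, in the form stated in \cite{FW24}]
If $n\geq 2(t+3)^2k^2$ and $\hf\subset\binom{[n]}{k}$ is $t$-intersecting, then
\begin{align}\label{div}
\gamma(\hf)\leq\binom{n-t-2}{k-t-1}.
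\end{align}
\end{thm}

Frankl and Kupavskii \cite{FK} proved the analogue of \eqref{div} for $r$-wise $t$-intersecting families, $r\geq3$, with $n$ linear in $k$. They singled out $r=2$ as the hardest case and left it open for $t\geq 2$, suggesting that the junta approach of \cite{Ku} might extend to it. They also observed that for shifted families \eqref{div} holds whenever $n>(t+2)(k-t)$. A different parameter, the distance from a $t$-star, is studied in \cite{WL}.

\begin{example}\label{ex}
The vertex $1$ has maximum degree in $\ha_i$. Hence $\gamma(\ha_i)=|\ha_{i-1}(n-1,k,t+1)|$ for $i\geq1$, and
\[
\max_i\gamma(\ha_i)=M(n-1,k,t+1).
\]
For $n>(t+2)(k-t)$ this maximum is $\gamma(\ha_1)=\binom{n-t-2}{k-t-1}$, by Theorem \ref{ekr}. For $2k-t<n\leq(t+2)(k-t)$ one has $\gamma(\ha_2)>\gamma(\ha_1)$, so that \eqref{div} fails.
\end{example}

Our first result shows that, in contrast with the case $t=1$, for large $t$ this example gives the true threshold.

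\begin{thm}\label{main1}
Let $t\geq60$ and $n>(t+2)(k-t)$. Then every $t$-intersecting $\hf\subset\binom{[n]}{k}$ satisfies $\gamma(\hf)\leq\binom{n-t-2}{k-t-1}$.
\end{thm}

The second result covers all $t$. Its constant is independent of $t$, so it reaches far below the threshold when $t$ is large, and the index of the optimal Frankl family is unbounded.

\begin{thm}\label{main2}
Let $t\geq1$ and $n\geq k+10^{10}(k-t)$. Then every $t$-intersecting $\hf\subset\binom{[n]}{k}$ satisfies
\[
\gamma(\hf)\leq M(n-1,k,t+1).
\]
Equality holds if and only if $\{F\in\ha(K)\colon K\not\subset F\}\subset\hf\subset\ha(K)$ for some $K$ with $|K|=t+2i$ and $\gamma(\ha_i)=M(n-1,k,t+1)$.
\end{thm}

Together with Example \ref{ex}, the two theorems settle the case left open in \cite{FK}.

\begin{cor}
The bound \eqref{div} holds for all $t\geq1$ and $n>\max\{t+2,\,2\cdot10^{10}\}(k-t)$.
\end{cor}

We do not determine the exact threshold for $2\leq t\leq59$. The constant $10^{10}$ has not been optimized, and for $t=1$ the results quoted above are much stronger.

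The basic difficulty is that shifting may destroy the diversity. Frankl and Wang \cite{FW22} met the same difficulty for the maximum degree and overcame it by shifting ad extremis (see also \cite{F24,FW23}). We run their process with the vertices of large degree frozen, so that what we learn about these vertices at the end is also true of the original family. For fixed $t$, stability results for the Ahlswede-Khachatrian Theorem were obtained in \cite{EKL}. We need estimates that are uniform in $t$ and do not use them.

From now on we write
\[
d=k-t,\qquad B=\binom{n-t-2}{d-1},\qquad M=M(n-1,k,t+1).
\]
If $d=1$, then a $t$-intersecting $k$-graph either has a vertex common to all edges or lies in $\ha(K)$ with $|K|=t+2$, and both theorems are immediate. So we assume $d\geq2$.

The rest of this section collects our tools. For $G=\{x_1<\ldots<x_a\}$ and $H=\{y_1<\ldots<y_a\}$ write $G\prec H$ if $x_m\leq y_m$ for all $m$. A family is {\it initial} if it is closed downwards under $\prec$. Two families are {\it cross $r$-intersecting} if every member of one meets every member of the other in at least $r$ elements.

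Following Frankl \cite{F78}, we view $G\subset[N]$ as a walk with {\it height} $h_G(x)=2|G\cap[x]|-x$ at time $x$, $0\leq x\leq N$. Put
\[
c(G,H)=\max_{0\leq x\leq N}\big(|G\cap[x]|+|H\cap[x]|-x\big)=\max_{0\leq x\leq N}\frac{h_G(x)+h_H(x)}{2}.
\]
The expression being maximized counts the elements of $[x]$ in both sets minus those in neither. Thus, if $c(G,H)>0$, the maximum is attained at some $x\in G\cap H$.

\begin{lem}[cf.\ \cite{F87}]\label{lem-c}
For $G,H\subset[N]$ there are $G'\prec G$ and $H'\prec H$ with $|G'\cap H'|\leq c(G,H)$. In particular, $c(G,H)\geq r$ if $G$ and $H$ are taken from two initial cross $r$-intersecting families.
\end{lem}

\begin{proof}
Let $c=c(G,H)$. Among the pairs $G'\prec G$, $H'\prec H$ with $c(G',H')\leq c$, take one with the least sum of elements. Suppose that $|G'\cap H'|>c$ and let $y$ be the $(c+1)$-th smallest common element. Since $c(G',H')\leq c$, some $x<y$ lies in neither set. Replace $y$ by $x$ in $G'$. The expression above changes only at the times $x,\ldots,y-1$, where it was at most $c-1$ and grows by one. This contradicts minimality.
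\end{proof}

\noindent{\bf Reflection Principle.} If $r\geq\max\{0,2a-N\}$, then exactly $\binom{N}{a-r}$ of the $a$-subsets of $[N]$ reach height $r$.

\vspace{6pt}
A well-known consequence \cite{F78} is that for $n\geq 2k-r$,
\begin{align}\label{walk}
|\hf|\leq\binom{n}{k-r}\quad\mbox{for every $r$-intersecting }\hf\subset\binom{[n]}{k}.
\end{align}

\noindent{\bf Kleitman's Diameter Theorem (\cite{Kl}).} If $2j<m$ and any two members of $\hg\subset2^{[m]}$ differ in at most $2j$ elements, then $|\hg|\leq\sum_{h\leq j}\binom{m}{h}$.

\vspace{6pt}
Call $\{x_1<\ldots<x_a\}$ {\it $L$-sparse} if $x_m\geq Lm$ for all $m$. The decomposition in the next proof comes from Frankl's work on shadows \cite{F91}.

\begin{lem}\label{lem-sparse}
{\rm(i)} An initial family $\hg\subset\binom{[N]}{a}$ has at most $L|\hg(1)|$ members that are not $L$-sparse.

{\rm(ii)} Let $s\geq0$ and $N-s>La$. The number of $G\in\binom{[N]}{a}$ with $\{s+L,s+2L,\ldots,s+aL\}\prec G$ is at least
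\[
\left(1-\frac{La}{N-s}\right)\left(1-\frac{a}{N-s}\right)^s\binom{N}{a}.
\]
\end{lem}

\begin{proof}
For a member that is not $L$-sparse take the largest $m$ with $x_m<Lm$, and let $T=\{x_{m+1},\ldots,x_a\}$. The members giving the same $T$ are the sets $H\cup T\in\hg$ with $H\subset[\min\{Lm-1,N\}]$. These $H$ form an initial $m$-graph on fewer than $Lm$ vertices. The vertex 1 has maximum degree in it, so it lies in at least a proportion $1/L$ of them. Summing over $T$ gives (i).

The sets in (ii) are the translates by $s$ of the $L$-sparse members of $\binom{[N-s]}{a}$. Apply (i) to this complete family and use $\binom{N-s}{a}/\binom{N}{a}=\prod_{0\leq j<s}(1-\frac{a}{N-j})$.
\end{proof}

Finally, we record an estimate for binomial coefficients.

\begin{prop}
Let $n>\max\{t+2,62\}d$ and $q=\frac{d-1}{n-d+2}$. Then $q<\frac1{61}$, and for every integer $j$
\begin{align}\label{binom}
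\binom{n}{d-1-j}<3q^jB.
\end{align}
\end{prop}

\begin{proof}
The bound on $q$ is clear. As $q=\binom{n}{d-2}/\binom{n}{d-1}$, log-concavity gives $\binom{n}{d-1-j}\leq q^j\binom{n}{d-1}$. With $\lambda=\max\{t+2,62\}$ we have $n-t-1>\lambda(d-1)$, whence
\[
\frac1B\binom{n}{d-1}=\prod_{h=0}^{t+1}\frac{n-h}{n-h-d+1}\leq\left(\frac{\lambda}{\lambda-1}\right)^{\lambda}<3.\qedhere
\]
\end{proof}

\section{Shifting ad extremis and the proof of Theorem \ref{main1}}

For $x<y$ the shift $S_{xy}$ replaces $y$ by $x$ in each edge that contains $y$ but not $x$, unless the resulting set is an edge already. It preserves the size and the $t$-intersecting property, and when applied to two families it preserves the cross $r$-intersecting property (cf.\ \cite{F87}). If $x,y\notin X$, it also preserves all the numbers $|\hf(P,X)|$.

We say that $\hf$ is {\it initial on $Y$} if $S_{xy}(\hf)=\hf$ for all $x<y$ in $Y$. Repeated shifts inside $Y$ make any family initial on $Y$, because each shift that changes the family decreases $\sum_{F\in\hf}\sum_{x\in F}x$. When subsets of $Y$ are viewed as walks, we identify $Y$ with $[|Y|]$ in increasing order.

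To shift ad extremis \cite{FW22} means to perform only the shifts that keep a prescribed property, and to go on until none of them changes the family. We use the following version.

\begin{lem}\label{lem-ext}
Let $\hf\subset\binom{[n]}{k}$ be $t$-intersecting, $0<\theta<\frac12$, and $Z=\{x\colon|\hf(x)|>2\theta|\hf|\}$. There is a $t$-intersecting $\hf^*\subset\binom{[n]}{k}$ such that
\begin{itemize}
\item[\rm(i)] $|\hf^*(P,Z)|=|\hf(P,Z)|$ for all $P\subset Z$, and in particular $|\hf^*|=|\hf|$;
\item[\rm(ii)] $|\hf^*(x)|\leq2\theta|\hf|$ for all $x\notin Z$;
\item[\rm(iii)] $\hf^*$ is initial on $Y=\{y\colon|\hf^*(y)|\leq\theta|\hf|\}$.
\end{itemize}
\end{lem}

\begin{proof}
Shift ad extremis with respect to (ii), using only pairs outside $Z$. Then (i) and (ii) hold for the final family $\hf^*$. If a pair $x<y$ outside $Z$ is {\it shift-resistant}, that is, $S_{xy}(\hf^*)\neq\hf^*$, then $S_{xy}$ must violate (ii). Hence $|\hf^*(x)|+|\hf^*(y)|>2\theta|\hf|$, and $x,y$ are not both in $Y$.
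\end{proof}

\begin{fact}\label{fact}
Let $\hf$ be $t$-intersecting and initial on $Y$. Let $F,G\in\hf$ and $y_1,y_2\in Y\setminus(F\cup G)$, $y_1<y_2$. If all but at most $t-1$ elements of $F\cap G$ lie in $Y$ and exceed $y_2$, then $|F\cap G|\geq t+2$.
\end{fact}

\begin{proof}
Otherwise $|F\cap G|=t-1+h$ with $h\in\{1,2\}$. In $F$, replace $h$ common elements that lie in $Y$ and exceed $y_2$ by $h$ of the vertices $y_1,y_2$. The result is an edge that meets $G$ in $t-1$ vertices.
\end{proof}

The first step is a maximum degree result.

\begin{lem}\label{lem-four}
Let $t\geq60$, $n>(t+2)d$, and let $\hf\subset\binom{[n]}{k}$ be $t$-intersecting with $|\hf|\geq B$. Then at least four vertices have degree at least $\frac67|\hf|$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem-ext} with $\theta=0.4$. By (i) and (ii) it is enough to find the four vertices for $\hf^*$.

Suppose first that fewer than $t$ vertices lie outside $Y$. At least $0.2|\hf|$ edges of $\hf^*$ avoid the two smallest elements of $Y$, and by Fact \ref{fact} they form a $(t+2)$-intersecting family. Now \eqref{walk} and \eqref{binom} give $0.2B\leq\binom{n}{d-2}<\frac{3}{61}B$, which is false.

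Thus at least 60 vertices lie outside $Y$. If the lemma fails, there is a set $X$ of 57 vertices such that
\[
\frac17<\eta_u:=\frac{|\hf^*(\bar u)|}{|\hf|}<0.6\quad\mbox{for all }u\in X.
\]
Then $S:=\sum_{u\in X}\eta_u(1-\eta_u)>57\cdot\frac{6}{49}>6.97$.

Make $\hf^*$ initial on $[n]\setminus X$, which does not affect the numbers $|\hf^*(P,X)|$. For each trace $P$ that occurs, let $r_P$ be the largest height reached by every member of $\hf^*(P,X)$, and put $j_P=|P|+r_P-t-1$. The Reflection Principle and \eqref{binom} yield
\begin{align}\label{wP}
|\hf^*(P,X)|\leq\binom{n}{d-1-j_P}<3q^{j_P}B.
\end{align}
The families $\hf^*(P,X)$ and $\hf^*(Q,X)$ are cross $(t-|P\cap Q|)$-intersecting. Apply Lemma \ref{lem-c} to members whose maximum heights are $r_P$ and $r_Q$. We get $r_P+r_Q\geq2(t-|P\cap Q|)$, that is,
\[
j_P+j_Q\geq|P\triangle Q|-2.
\]
Let $P,Q$ be the traces of two independent uniformly random edges. Since $\mathbb{E}|P\triangle Q|=2S$, it follows that $\mathbb{E}j_P\geq S-1$.

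By subadditivity, the entropy of $P$ is at most $\sum_u H(\eta_u)$, where $H(\eta)=-\eta\ln\eta-(1-\eta)\ln(1-\eta)$. The function
\[
\frac{H(\eta)}{\eta(1-\eta)}=\sum_{h\geq0}\frac{\eta^h+(1-\eta)^h}{h+1}
\]
is convex and is less than $3.35$ at $\frac17$ and at $\frac67$. So the entropy of $P$ is at most $3.35S$. This entropy equals $\ln|\hf|-\mathbb{E}\ln|\hf^*(P,X)|$. Using \eqref{wP}, $\ln 3<1.1$ and $\ln61>4.11$, we arrive at
\[
\ln\frac{|\hf|}{B}<3.35S+1.1-4.11(S-1)=5.21-0.76S<0,
\]
a contradiction.
\end{proof}

The next lemma shows that near $\ha_1$ or $\ha_2$, extra edges cost more than they bring. It is used for both theorems.

\begin{lem}\label{lem-local}
Let $n>\max\{t+2,62\}d$, and let either $i=1$, or $i=2$ and $t\geq60$. Let $X\subset K\subset[n]$ with $|X|=i+2$ and $|K|=t+2i$. For $u\in X$ put
\[
\hl_u=\left\{F\in\binom{[n]}{k}\colon|K\setminus F|=i,\ X\setminus F=\{u\}\right\}.
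\]
Suppose that $\hf\subset\binom{[n]}{k}$ is $t$-intersecting, and that $|\hf\cap\hl_u|\geq\frac34B$ and $|\hf(\bar u)|\geq B$ for all $u\in X$. Then $\hf\subset\ha(K)$.
\end{lem}

\begin{proof}
We may assume that $K=[t+2i]$ and that $\hf$ is initial on $[n]\setminus K$. Identify this set with $[N]$, $N=n-t-2i$, and put $a=d-i$. For $i=1$ we have $|\hl_u|=B$, and for $i=2$ we have $|\hl_u|=t\binom{n-t-4}{d-2}\leq\frac{t(d-1)}{n-t-2}B\leq B$. Consequently
\begin{align}\label{Lu}
|\hl_u|\geq\tfrac34B,\qquad|\hl_u\setminus\hf|\leq\tfrac14|\hl_u|.
\end{align}

For $0\leq s\leq d+5$ let $W^s=\{s+2,s+4,\ldots,s+2a\}$. Since $N\geq62(d-1)-1$, we have $N-s>50a$. The members of $\hl_u$ have one possible trace on $K$ if $i=1$, and $t$ possible traces if $i=2$. Call $s$ {\it good for $u$} if $W^s\in\hf(P,K)$ for at least half of these traces $P$. By initiality and Lemma \ref{lem-sparse}(ii),
\begin{align}\label{loss}
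|\hl_u\setminus\hf|>\tfrac12\cdot0.96^{s+1}|\hl_u|\quad\mbox{if $s$ is not good for $u$.}
\end{align}
By \eqref{Lu} this can only happen for $s\geq12$. Fix the largest $s\leq d+5$ that is good for all $u\in X$. Then $s\geq\min\{11,d+5\}$.

\begin{claim}\label{cl-height}
Every $F\in\hf\setminus\ha(K)$ reaches height $t+s-4$.
\end{claim}

\begin{proof}
Write $|K\setminus F|=i+b$ with $b\geq1$. For every trace $P$,
\[
|F\cap P|=t+i-b-|F\cap(K\setminus P)|.
\]
We look for $P$ with $W^s\in\hf(P,K)$ and $|F\cap P|\leq t-\max\{1,b-2\}$. If $b>i$, any $P$ with $W^s\in\hf(P,K)$ will do. If $b=1$, then $F$ contains some $v\in X$. Take $P=K\setminus\{v\}$ for $i=1$. For $i=2$ take $P=K\setminus\{v,y\}$ with $y\in F$, which is possible as at least 30 values of $y$ are available. If $b=i=2$, take any $v\in X$ and again $y\in F$.

Let $G\subset[N]$ correspond to $F\setminus K$. By Lemma \ref{lem-c}, $c:=c(G,W^s)\geq\max\{1,b-2\}$. The maximum defining $c$ is attained at some $x=s+2m\in W^s$, where $|G\cap[x]|=x+c-m$. Therefore
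\[
h_F(|K|+x)=(t-2b)+2(x+c-m)-x=t+s-2(b-c)\geq t+s-4.\qedhere
\]
\end{proof}

If $s=d+5$, this height exceeds $k$, and so $\hf\subset\ha(K)$. Suppose that $s<d+5$. Then $s\geq11$, and $s+1$ is not good for some $u\in X$. By Claim \ref{cl-height}, the Reflection Principle, \eqref{binom}, \eqref{Lu} and \eqref{loss},
\[
|\hf\setminus\ha(K)|\leq\binom{n}{d+4-s}<3\cdot61^{5-s}B<\tfrac38\cdot0.96^{s+2}B<|\hl_u\setminus\hf|.
\]
The members of $\hl_u$ are edges of $\ha(K)$ avoiding $u$. Hence $|\hf(\bar u)|<\gamma(\ha_i)\leq B$, contrary to the assumption.
\end{proof}

To bring Lemma \ref{lem-local} into play we sort walks by the point where they touch height $t$, as in \cite{F78,FLST}.

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $\gamma(\hf)>B$. By Lemma \ref{lem-four} we may assume that $B<|\hf(\bar u)|\leq\frac17|\hf|$ for $u\in[4]$. Then at least $\frac37|\hf|>3B$ edges contain $[4]$. These properties survive when we make $\hf$ initial on $[n]\setminus[4]$, so let us do that.

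If $F,G\in\hf$ and $[4]\subset F\cup G$, then $h_F(4)+h_G(4)=2|F\cap G\cap[4]|$. Applying Lemma \ref{lem-c} outside $[4]$, we obtain
\begin{align}\label{heights}
h_F(x)+h_G(x)\geq2t\quad\mbox{for some }x.
\end{align}
Only $\binom{n}{d-1}<3B$ sets reach height $t+1$, so some edge containing $[4]$ does not. By \eqref{heights}, every edge reaches height $t$.

Say that $F$ has {\it type $i$} if $x=t+2i$ is the only time with $h_F(x)\geq t$.

\begin{claim}\label{cl-type}
For each $u\in[4]$, more than $\frac34B$ edges have a type and have trace $[4]\setminus\{u\}$ on $[4]$.
\end{claim}

\begin{proof}
Consider the edges avoiding $u$. Deleting the coordinate $u$ raises all later heights by one. So at most $\binom{n-1}{d-2}$ of these edges reach height $t+1$. The same bound holds for those that visit height $t$ twice and never exceed it, because reflecting the part between the first two visits is an injection into the walks that reach $t+1$.

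An edge avoiding $u$ and another given vertex of $[4]$ reaches height $t+2$ once both coordinates are deleted. There are at most $\binom{n-2}{d-2}$ such edges. In total we have excluded at most $5\binom{n}{d-2}<\frac{15}{61}B<\frac14B$ edges.
\end{proof}

By \eqref{heights}, any two edges from Claim \ref{cl-type} that belong to different vertices $u$ have the same type. Hence all of them have one common type $i$, $1\leq i\leq d$. Such an edge misses exactly $i$ vertices of $K=[t+2i]$. It follows that
\[
\tfrac34B<T_i:=\binom{t+2i-4}{i-1}\binom{n-t-2i}{d-i}.
\]
Note that $T_1=B$. For $1\leq j<d$ we have $\frac{d-j}{n-t-2j}\leq\frac1{t+2}$, and thus
\[
\frac{T_{j+1}}{T_j}\leq\frac{(t+2j-2)(t+2j-3)}{j(t+j-2)(t+2)}.
\]
The right-hand side equals $\frac{t}{t+2}$ for $j=1$ and $\frac{t+1}{2t}$ for $j=2$. For $j\geq3$ it is at most $\frac{2(t+2j)}{j(t+2)}<1$. So $T_j<B/2$ for $j\geq3$, which forces $i\leq2$.

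Now Lemma \ref{lem-local} applies with $X=[i+2]$ and gives $\hf\subset\ha_i$. But then $|\hf(\bar1)|\leq\gamma(\ha_i)\leq B$, a contradiction.
\end{proof}

\section{Hamming balls and cross-intersecting families}

In this section and the next one we assume $n\geq k+10^{10}d$ and put $\varepsilon=3\cdot10^{-10}$. Thus $\frac{2d}{n-k-d}\leq\varepsilon$.

Below the threshold of Theorem \ref{main1} the Reflection Principle loses an unbounded factor, so we compare families with Hamming balls instead. Note that a $k$-graph is $t$-intersecting iff $|F\triangle G|\leq2d$ for all edges $F,G$, and that $\ha(K)$ consists of the $k$-sets $F$ with $|F\triangle K|\leq d$. For an integer $z$ define
\[
V(z)=\max_{K\subset[n]}\left|\left\{F\in\binom{[n]}{k}\colon|F\triangle K|\leq z\right\}\right|.
\]

\begin{lem}\label{lem-V}
$V(d-1-j)\leq1.01\varepsilon^jM$ for all $j\geq0$.
\end{lem}

\begin{proof}
Take a largest ball of radius $d-1$, with center $K$. If $|K|\equiv t\pmod2$, then its members are within distance $d-2$ of $K$, and we may change $K$ by one vertex without losing any of them. So we can assume $|K|=t+2i-1$ with $1\leq i\leq d$. Some $x\notin K$ lies in at most a proportion $\frac{d}{n-k-d}$ of the members. The others are edges of $\ha(K\cup\{x\})$ avoiding $x$, and there are at most $M$ of those. This settles $j=0$.

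It remains to show $V(z-1)\leq\varepsilon V(z)$ for $1\leq z<d$. Take a largest ball of radius $z-1$, with center $K$. Its members satisfy $2|F\cap K|\geq k+|K|-z+1>|K|$, so some $x\in K$ lies in at least half of them. For such an $F$ and any $y\notin F\cup K$, the set $F'=(F\setminus\{x\})\cup\{y\}$ is within distance $z$ of $K\setminus\{x\}$. There are at least $n-k-d$ choices for $y$. Each $F'$ arises at most $d$ times, as $y\in F'\setminus K$. Hence $V(z)\geq\frac{n-k-d}{2d}V(z-1)$.
\end{proof}

\begin{prop}\label{prop-cross}
Let $P,Q\subset X\subset[n]$, $\hg\subset\binom{[n]\setminus X}{k-|P|}$, $\hh\subset\binom{[n]\setminus X}{k-|Q|}$ and $j\geq0$. If $|G\triangle H|\leq2(d-j)-1$ for all $G\in\hg$ and $H\in\hh$, then
\[
\min\{|\hg|,|\hh|\}\leq12\varepsilon^jM.
\]
\end{prop}

\begin{proof}
Put $z=d-1-j$ and identify $[n]\setminus X$ with $[N]$. The hypothesis is a cross-intersection condition, so we may assume that both families are non-empty and initial. Let $\phi_G(x)=|G\triangle[x]|=|G|-h_G(x)$. By Lemma \ref{lem-c}, for all $G\in\hg$ and $H\in\hh$,
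\begin{align}\label{phi}
\min_x\big(\phi_G(x)+\phi_H(x)\big)=|G|+|H|-2c(G,H)\leq2z+1.
\end{align}
Define
\[
\alpha(\hg)=\max_{G\in\hg}\min_x\left(\phi_G(x)+\frac x2\right),\qquad\beta(\hg)=\max_{G\in\hg}\min_x\left(\phi_G(x)-\frac x2\right),
\]
and likewise for $\hh$. By \eqref{phi}, both $\alpha(\hg)+\beta(\hh)$ and $\alpha(\hh)+\beta(\hg)$ are at most $2z+1$. By symmetry we may therefore assume that $\alpha=\alpha(\hg)$ and $\beta=\beta(\hg)$ satisfy $\alpha+\beta\leq2z+1$.

Given $G\in\hg$, let $x$ minimize $\phi_G(x)+x/2$ and let $y$ minimize $\phi_G(y)-y/2$. Comparing the values of the two functions at $x$ and $y$ shows that $x\leq y$. Put
\[
\ell=y-x,\qquad R=\{r\in[\ell]\colon x+r\in G\},\qquad w=|[x]\setminus G|+|G\setminus[y]|.
\]
Then $\phi_G(x)=w+|R|$ and $\phi_G(y)=w+\ell-|R|$, whence
\[
2(w-|R|-\beta)+\ell\leq x\leq2(\alpha-w-|R|).
\]
With $h=z-w$, this interval has length at most $4h+2-\ell$. Thus $h\geq0$, and for given $h$ the number of possible triples $(\ell,R,x)$ is at most
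\[
\sum_{\ell=0}^{4h+2}2^\ell(4h+3-\ell)=16^{h+1}-4h-5.
\]

Fix $h,\ell,R,x$. In $P\cup G$, replace the part of $G$ inside $\{x+1,\ldots,y\}$ by the first $|R|$ elements of this interval. This is an injection into the $k$-sets at distance $w$ from $P\cup[x+|R|]$. By Lemma \ref{lem-V},
\[
|\hg|\leq\sum_{h\geq0}(16^{h+1}-4h-5)V(z-h)\leq1.01\varepsilon^jM\Big(11+\sum_{h\geq1}16^{h+1}\varepsilon^h\Big)<12\varepsilon^jM.\qedhere
\]
\end{proof}

Call a trace $P\subset X$ {\it large} for $\hf$ if $|\hf(P,X)|>12\varepsilon M$.

\begin{cor}\label{cor-trace}
Let $\hf\subset\binom{[n]}{k}$ be $t$-intersecting and $X\subset[n]$.
\begin{itemize}
\item[\rm(i)] $\min\{|\hf(x)|,|\hf(\bar x)|\}\leq12M$ for every vertex $x$.
\item[\rm(ii)] Any two large traces on $X$ differ in at most two vertices.
\item[\rm(iii)] If $|X|<1000$, then all but at most $0.01M$ edges have a large trace on $X$.
\end{itemize}
\end{cor}

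\begin{proof}
By Proposition \ref{prop-cross}, two traces that carry more than $12\varepsilon^jM$ edges each differ in at most $2j$ vertices. The cases $j=0$ and $j=1$ give (i) and (ii).

For $|X|<1000$ there are at most $1000^j$ such traces. This follows from Kleitman's theorem if $2j<|X|$, and from $2^{|X|}\leq4^j$ otherwise. Group the traces that are not large according to the $j\geq1$ with $12\varepsilon^{j+1}M<|\hf(P,X)|\leq12\varepsilon^jM$. Together they carry at most $\sum_{j\geq1}1000^{j+1}\cdot12\varepsilon^jM<0.01M$ edges.
\end{proof}

\section{Maximum diversity results for arbitrary $t$}

We show that $\gamma(\hf)\geq M$ forces $\hf$ into a Frankl family. When $|\hf|$ is comparable to $M$, we use shifting ad extremis once more. The idea of adjoining the first few vertices of the initial part to the exceptional set is taken from \cite{FW22}; see also \cite[Lemma 3.1]{Z}.

\begin{prop}\label{prop-small}
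If $\hf\subset\binom{[n]}{k}$ is $t$-intersecting, $\gamma(\hf)\geq M$ and $|\hf|\leq400M$, then $\hf\subset\ha(K)$ for some $K$ with $|K|=t+2$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem-ext} with $\theta=0.3$. Note that $|\hf|\geq M$ and
\begin{align}\label{gstar}
\gamma(\hf^*)\geq\min\{M,\,0.4|\hf|\}.
\end{align}
In this proof large traces always refer to $\hf^*$.

\begin{claim}
Fewer than 900 vertices lie outside $Y$.
\end{claim}

\begin{proof}
Otherwise let $X$ consist of 900 such vertices, and fix a large trace $P_0$ on $X$. Each $u\in X$ has degree above $0.3|\hf|$. By \eqref{gstar} and Corollary \ref{cor-trace}(iii), at least
\[
\min\{M,\,0.3|\hf|\}-0.01M\geq\frac{0.99}{400}|\hf|
\]
edges have a large trace that disagrees with $P_0$ at $u$. By Corollary \ref{cor-trace}(ii) each edge is counted for at most two vertices $u$. However, $900\cdot\frac{0.99}{400}>2$.
\end{proof}

Let $Y_0$ consist of the eight smallest elements of $Y$, and put $X=([n]\setminus Y)\cup Y_0$. Then $|X|<1000$.

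\begin{claim}\label{cl-int}
Any two large traces $P,Q$ on $X$, equal or not, satisfy $|P\cap Q|\geq t$.
\end{claim}

\begin{proof}
The degrees in $Y_0$ add up to at most $2.4|\hf|$, while at least $0.99|\hf|$ edges have a large trace. So some large trace contains at most two vertices of $Y_0$. By Corollary \ref{cor-trace}(ii), $P\cup Q$ contains at most six, and hence misses two vertices of $Y_0$.

If $|P\cap Q|<t$, then Fact \ref{fact} gives $|F\triangle G|\leq2d-4$ for all edges $F,G$ with traces $P,Q$. By Proposition \ref{prop-cross} with $j=1$, one of the two traces is not large, a contradiction.
\end{proof}

By \eqref{gstar} and Corollary \ref{cor-trace}(iii), every vertex is avoided by some large trace. Let $P$ be a large trace of minimum size. By Claim \ref{cl-int} it is non-empty. A large trace avoiding $u\in P$ must be of the form $(P\setminus\{u\})\cup\{x\}$ with $x\notin P$, by Corollary \ref{cor-trace}(ii). Claim \ref{cl-int} now yields $|P|\geq t+1\geq2$.

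Two such traces with different $u$ and different $x$ would differ in four vertices. So all of them involve the same $x$. Put $K=P\cup\{x\}$. For $u\in P$, the only large trace avoiding $u$ is $K\setminus\{u\}$. Repeating the argument with one of these traces in place of $P$, we get the same statement for $u=x$. Hence
\[
|\hf^*(K\setminus\{u\},X)|\geq\min\{M,\,0.4|\hf|\}-0.01M\quad\mbox{for all }u\in K.
\]
Three traces cannot carry $0.39|\hf|$ edges each. So the minimum is $M$, and each of these traces carries at least $0.99M$ edges.

The edges with trace $K\setminus\{u\}$ are at distance $k-|K|+1$ from this set, and $V(d-2)<0.99M$. Therefore $|K|=t+2$. For $u\in K$ it follows that
\[
|\hf^*(\bar u)|\leq B+0.01M\leq1.01M<0.4\cdot2.97M\leq0.4|\hf|.
\]
By Lemma \ref{lem-ext}(ii) we have $K\subset Z$. By Lemma \ref{lem-ext}(i), the original family satisfies $|\hf(K\setminus\{u\},K)|\geq0.99M\geq0.99B$ for all $u\in K$. Since $t+2\leq|X|<1000$, Lemma \ref{lem-local} applies with $i=1$ and completes the proof.
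\end{proof}

For larger families, Corollary \ref{cor-trace}(i) splits the vertices into two classes, and no shift inside a class can spoil this splitting.

\begin{prop}\label{prop-large}
If $\hf\subset\binom{[n]}{k}$ is $t$-intersecting, $\gamma(\hf)\geq M$ and $|\hf|>400M$, then $\hf\subset\ha(K)$ for some $K$ with $|K|=t+2i$, $0\leq i\leq d$.
\end{prop}

\begin{proof}
By Corollary \ref{cor-trace}(i) there is a set $K$ such that
\begin{align}\label{split}
|\hf(\bar x)|\leq12M\mbox{ for }x\in K,\qquad|\hf(x)|\leq12M\mbox{ for }x\notin K.
\end{align}
After a shift inside $K$ or inside $[n]\setminus K$, these inequalities hold with $24M$ in place of $12M$. Since $|\hf|>36M$, Corollary \ref{cor-trace}(i) then restores \eqref{split}. Such a shift does not change $|K\setminus F|$ for any edge $F$. So we may assume that $\hf$ is initial on $K$ and on $[n]\setminus K$, provided that we use $\gamma(\hf)\geq M$ only through its consequence
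\begin{align}\label{sum}
\sum_{F\in\hf}|K\setminus F|=\sum_{x\in K}|\hf(\bar x)|\geq|K|M.
\end{align}

Identify $K$ with $[N_1]$ in {\it decreasing} order, and $[n]\setminus K$ with $[N_2]$ in increasing order. Encode each $F\subset[n]$ by the sets $F_1\subset[N_1]$ and $F_2\subset[N_2]$ corresponding to $K\setminus F$ and $F\setminus K$. Then $\hf$ is closed downwards under $\prec$ in each of the two parts. Applying Lemma \ref{lem-c} in both parts, we obtain for $F,G\in\hf$
\begin{align}\label{two}
2c(F_1,G_1)+2c(F_2,G_2)\geq|F\triangle K|+|G\triangle K|-2d.
\end{align}

\begin{claim}\label{cl-sparse}
More than $14M$ edges $F$ satisfy $|F\triangle K|=d$ and have both $F_1$ and $F_2$ 16-sparse.
\end{claim}

\begin{proof}
Apply Lemma \ref{lem-sparse}(i) for each fixed $F_2$ and use \eqref{split}. This shows that $F_1$ is 16-sparse for all but at most $192M$ edges, and the same holds for $F_2$. More than $16M$ edges remain. They satisfy $|F\triangle K|\leq d$, by \eqref{two} with $G=F$. Strict inequality holds for at most $V(d-1)<2M$ of them.
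\end{proof}

It follows that $|K|=t+2i$ for some $0\leq i\leq d$. Moreover, with $a_1=i$ and $a_2=d-i$,
\begin{align}\label{Na}
N_1\geq16a_1,\qquad N_2\geq16a_2,\qquad\binom{N_1}{a_1}\binom{N_2}{a_2}>14M.
\end{align}
For $0\leq s\leq3d$ let $W^s$ be the $k$-set encoded by
\[
W^s_\nu=\{s_\nu+8,\,s_\nu+16,\ldots,s_\nu+8a_\nu\},\quad s_\nu=\min\{s,3a_\nu\},\quad\nu=1,2.
\]
By Claim \ref{cl-sparse}, $W^0\in\hf$. Fix the largest $s\leq3d$ with $W^s\in\hf$, and suppose for contradiction that $\hf\not\subset\ha(K)$.

\begin{claim}\label{cl-gain}
We have $s<3d$ and $\sum_{F\in\hf\setminus\ha(K)}|K\setminus F|\leq5(i+1)\varepsilon^{s+3}M$.
\end{claim}

\begin{proof}
Let $F\in\hf\setminus\ha(K)$. Then $|F_1|=a_1+b$ and $|F_2|=a_2+b$ for some $b\geq1$. By \eqref{two} there is $\nu$ with $c:=c(F_\nu,W^s_\nu)\geq b/2$. The maximum defining $c$ is attained at some $x=s_\nu+8m$, $1\leq m\leq a_\nu$, where
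\[
|F_\nu\cap[x]|=x+c-m.
\]
Hence $c\leq m$ and $b\leq2m$. Also $x\leq a_\nu+b+m-c\leq a_\nu+2m\leq3a_\nu$. Thus $s_\nu<3a_\nu$, which gives $s=s_\nu<3d$.

Let $K'$ be the set whose $\nu$-th part is $[x]$ and whose other part is empty. It depends only on $\nu$ and $m$, and
\[
|F\triangle K'|=d+2b+x-2(x+c-m)\leq d+4m-x=d-s-4m.
\]
Since $|K\setminus F|=i+b\leq2m(i+1)$, Lemma \ref{lem-V} bounds the sum in the claim by
\[
2\sum_{m\geq1}2m(i+1)\cdot1.01\varepsilon^{s+4m-1}M\leq5(i+1)\varepsilon^{s+3}M.\qedhere
\]
\end{proof}

If $i=0$, the edges of $\ha(K)$ contribute nothing to \eqref{sum}, and Claim \ref{cl-gain} contradicts that inequality. Let $i\geq1$. Since $W^{s+1}\notin\hf$, no $k$-set $G$ with $W^{s+1}_1\prec G_1$ and $W^{s+1}_2\prec G_2$ belongs to $\hf$. By \eqref{Na} and Lemma \ref{lem-sparse}(ii), the number of choices for $G_\nu$ is at least
\[
\frac5{13}\left(\frac{12}{13}\right)^{s+1}\binom{N_\nu}{a_\nu}>\frac{2^{-s-1}}{3}\binom{N_\nu}{a_\nu},
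\]
the case $a_\nu=0$ being trivial. So there are more than $4^{-s-1}M$ such sets $G$. Each lies in $\ha(K)$ and satisfies $|K\setminus G|=i$. As $\sum_{F\in\ha(K)}|K\setminus F|=|K|\gamma(\ha_i)$, we conclude that
\[
\sum_{F\in\hf}|K\setminus F|\leq|K|\gamma(\ha_i)-i\,4^{-s-1}M+10i\,\varepsilon^{s+3}M<|K|M.
\]
This contradicts \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $\gamma(\hf)\geq M$. By Propositions \ref{prop-small} and \ref{prop-large}, $\hf\subset\ha(K)$ with $|K|=t+2i$. For each $u\in K$,
\[
M\leq|\hf(\bar u)|\leq\gamma(\ha_i)\leq M.
\]
Thus $\gamma(\hf)=\gamma(\ha_i)=M$, and $\hf$ contains $\ha^-=\{F\in\ha(K)\colon K\not\subset F\}$.

Conversely, suppose that $\gamma(\ha_i)=M$. Each vertex of $K$ is avoided by exactly $M$ edges of $\ha^-$, so $|\ha^-|\geq|K|M/i>2M$. By symmetry, a vertex outside $K$ lies in at most a proportion $\frac{d}{n-k-d}<\frac12$ of these edges. Hence $\gamma(\ha^-)=M$, and the same holds for every family between $\ha^-$ and $\ha(K)$.
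\end{proof}

\end{document}
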